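\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\net}{\mathrm{net}}
\newcommand{\ag}{\mathrm{ag}}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\Phl}{\Phi^{\mathrm{lin}}}
\newcommand{\Pil}{\Pi^{\mathrm{lin}}}
\newcommand{\Pib}{\overline{\Pi}}

\title{Near-Optimal Delegated Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the complexity of delegating a discrete choice almost optimally. A principal offers a menu of actions with independent random values, and a biased agent who sees the values picks one. Khodabakhsh, Pountourakis, and Taggart showed that threshold menus give a $3$-approximation. Bowers, Garbea, Pountourakis, and Taggart later gave an approximation scheme for instances with a property they call utility alignment. To guarantee a $1-\eps$ fraction of the optimum, their running time has an exponent of order $\eps^{-1}\log\eps^{-1}$ in the basic model, and of order $\eps^{-2}$ when the agent has a random outside option.

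We give a scheme that runs in time $N^{O(1/\eps)}$ on inputs of length $N$. It needs no alignment, and it allows a random outside option, biases that depend arbitrarily on an action's own value, and a budget on the menu. We then show that this running time is essentially the best possible, even with three fixed biases and no outside option. There is no FPTAS unless $\mathrm{P}=\mathrm{NP}$, and no EPTAS unless $\mathrm{FPT}=\mathrm{W[1]}$. For any $\beta<1$, running time $2^{\poly(1/\eps)}N^{O(\eps^{-\beta})}$ is impossible unless $3$-SAT with $s$ clauses can be solved in time $2^{s^{1-\Omega(1)}}$. The same upper and lower bounds hold for assortment optimization with independent utilities.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the design of menus for a better-informed agent. A \emph{principal} needs one of $n$ actions to be taken, but knows their values only in distribution. An \emph{agent} sees the values and has preferences of their own. The principal announces which actions are allowed, and the agent takes their favorite among them. A hospital faces this problem when it draws up a list of approved drugs, and so does a retailer deciding what to stock. Each addition to the menu gives the agent another chance to find something valuable, and another chance to pass over what the principal would have preferred.

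Khodabakhsh, Pountourakis, and Taggart \cite{KPT} introduced this model. Their main theorem assumes independent values, fixed biases, and an outside option that is deterministic or absent. It says that a cap on the bias earns a third of the optimal utility. The factor $3$ is tight for such threshold menus, and with a random outside option thresholds have no constant guarantee. They also proved that finding the optimal menu is NP-hard. Bowers, Garbea, Pountourakis, and Taggart \cite{BGPT} went beyond thresholds and obtained a polynomial-time approximation scheme (PTAS). The degree of its running time grows faster than $1/\eps$. The known hardness, however, comes from \textsc{Partition}, and is consistent with a running time polynomial in $1/\eps$. We ask what the true dependence on $\eps$ is.

\paragraph{Our Contributions.} We improve the algorithm and prove a nearly matching lower bound. Write $N$ for the length of the input.
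\begin{itemize}
\item Whenever the actions are independent, a menu earning $(1-\eps)\opt$ can be found in time $N^{O(1/\eps)}$ (Theorem~\ref{thm:alg}). The previous exponents were of order $\eps^{-1}\log\eps^{-1}$ for fixed biases and no outside option, and of order $\eps^{-2}$ for random outside options and for assortment optimization. We also remove the alignment hypothesis of \cite{BGPT}, and allow a cardinality or budget constraint.
\item Delegation is strongly NP-hard. It has no FPTAS unless $\mathrm P=\mathrm{NP}$. It has no EPTAS, meaning a scheme with running time $g(\eps)N^{O(1)}$, unless $\mathrm{FPT}=\mathrm{W[1]}$ (Theorem~\ref{thm:hard}(a,b)).
\item The power of $1/\eps$ in our exponent is optimal, provided that $3$-SAT with $s$ clauses needs time $2^{s^{1-o(1)}}$ (Theorem~\ref{thm:hard}(c)).
\end{itemize}
The lower bounds hold in the setting of the $3$-approximation of \cite{KPT}. All three come from one reduction, which turns a constant gap in a constraint satisfaction problem on $k$ variables into a relative gap of order $1/k$ in the principal's utility.

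\paragraph{Roadmap.} Section~\ref{sec:model} sets up the model, and Section~\ref{sec:related} compares our results and methods with earlier work. Section~\ref{sec:alg} presents the approximation scheme. Section~\ref{sec:hard} presents the lower bounds, with three analytic estimates proved in Appendix~\ref{app}.

\section{Model}\label{sec:model}

Each action $i\in\{1,\dots,n\}$ has a \emph{value} $v_i\ge0$ and a \emph{bias} $b_i$. If it is taken, the principal receives $v_i$ and the agent receives $u_i=v_i+b_i$. There may also be an \emph{outside option}, action $0$, which the principal cannot forbid. The pairs $(v_i,b_i)$ are random and mutually independent. Within a pair, any dependence is allowed. Each distribution is given as a finite list of rational outcomes and probabilities, and $N$ is the total bit length.

The principal chooses a menu $A\subseteq\{1,\dots,n\}$. The agent takes the available action with the largest $u_i$, resolving ties by larger $v_i$ and then by index. Let $f(A)$ be the expected value of this action, with $f(\emptyset)=0$ if there is no outside option.

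Our algorithm also handles side constraints. The actions may be divided into classes and given nonnegative sizes. A menu is then \emph{feasible} if it has at most one action from each class and its total size is within a given nonnegative budget. Subsets of feasible menus are feasible. We write $\opt$ for the largest $f(A)$ over feasible menus. An \emph{approximation scheme} takes an instance and $\eps\in(0,1)$, and returns a feasible $A$ with $f(A)\ge(1-\eps)\opt$.

The \emph{basic model} is the special case with fixed biases, no outside option, and no side constraints. Two other special cases are worth recording.

\begin{example}\label{ex:assort}
In assortment optimization with independent utilities, product $i$ has a fixed price and gives the buyer a random utility $u_i$. Not buying gives a random utility $u_0$. Let $v_i$ be the price, let $v_0=0$, and put $b_i=u_i-v_i$. Then $f(A)$ is the expected revenue from stocking $A$. The budget can model shelf space.
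\end{example}

\begin{example}
Suppose a seller prices items for a unit-demand buyer with independent values, choosing each price from a finite list. Create one class per item and one action per price, and let the outside option have $v_0=b_0=0$. A feasible menu offers each item at most once, so the actions on it are independent.
\end{example}

\section{Related Work}\label{sec:related}

\paragraph{Approximation Schemes via Alignment.} The closest work is \cite{BGPT}. It calls an instance $a(q)$-\emph{utility aligned} if, under the optimal solution, the principal's expected utility conditioned on the bottom $q$-quantile of the agent's utility is at most $a(q)\opt$. Its algorithm enumerates $M$ quantiles of the agent's utility and runs a dynamic program for each guess. The relative loss is $O(\log M/M)$ for $2$-aligned instances, which include the basic model and unit-demand pricing. It is $O(1/\sqrt M)$ for $4/\sqrt q$-aligned instances, which include random outside options and assortment optimization. Solving for $M$ gives the exponents quoted above.

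We take from \cite{BGPT} the plan of guessing bins and then running a dynamic program, and our Lemma~\ref{lem:half} plays the role of their $4/\sqrt q$ bound. The difference is that we compare each action with its competitors only, and not with the whole menu. This matters because alignment can fail completely in our model.

\begin{example}
Take a single action with $(u_1,v_1)=(0,1/q)$ with probability $q$, and $(u_1,v_1)=(1,0)$ otherwise. All of the principal's utility comes from the agent's bottom $q$-quantile.
\end{example}

\paragraph{Other Models of Delegation.} The economic theory of delegation goes back to Holmstr\"om \cite{Hol}. In the line of work following Armstrong and Vickers \cite{AV}, such as \cite{KK,ABHM}, the principal can verify the value of a proposal before accepting it, and is compared with the first-best choice. Our principal verifies nothing, and is compared with the best menu.

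\paragraph{Stochastic Probing.} With zero biases and a cardinality constraint, our problem is to choose a given number of independent random variables with the largest expected maximum. This problem has an EPTAS \cite{SS}. Theorem~\ref{thm:hard} shows that three distinct biases suffice to make it harder, even without the constraint.

\paragraph{Assortment Optimization.} Revenue-ordered assortments are optimal for the multinomial logit model \cite{TvR}, whereas arbitrarily correlated utilities make the problem as hard to approximate as independent set \cite{AFLS}. For general independent utilities, \cite{BGPT} proved NP-hardness and gave the first PTAS.

\paragraph{Lower Bounds for Approximation Schemes.} The use of W[1]-hardness to exclude an EPTAS is standard \cite{CT}. The form of Theorem~\ref{thm:hard}(c), and its derivation from short PCPs, follow Marx's work on planar and geometric problems \cite{Marx}. Such bounds were traditionally based on the Exponential Time Hypothesis (ETH). Refutations of ETH were recently announced (see \cite{SH,After}), so we assume neither ETH nor Gap-ETH. We use the weaker \emph{Almost-ETH} of Manurangsi, in the form recalled in \cite{Barriers}: there is no $\gamma>0$ for which $3$-SAT with $s$ clauses can be decided in time $2^{O(s^{1-\gamma})}$.

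Our reduction borrows two further ideas. The NP-hardness proof of \cite{KPT}, which builds on \cite{CDPSY}, uses a valuable action that other actions occasionally displace. Listing alternatives in one order and then in reverse, so that unwanted pairwise comparisons cancel, is McGarvey's device from voting theory \cite{McG}.

\section{Near-Optimal Delegation with Independent Actions}\label{sec:alg}

We begin with the algorithm, which applies to the full model of Section~\ref{sec:model}.

\begin{theorem}\label{thm:alg}
There is a deterministic algorithm that, given an instance with independent actions and $\eps\in(0,1)$, returns a feasible menu $A$ with $f(A)\ge(1-\eps)\opt$ in time $N^{O(1/\eps)}$.
\end{theorem}

Section~\ref{sec:decomp} writes $f$ as a sum over actions, and shows that the optimal menu tolerates additive errors in the square roots of the winning probabilities. Section~\ref{sec:bins} finds $O(1/\eps)$ bins on which all of these square roots are nearly constant. Section~\ref{sec:dp} optimizes over menus once the bins are known.

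\subsection{Utility Decomposition}\label{sec:decomp}

An \emph{outcome} is an action $i\ge1$ together with a point in the support of $(v_i,b_i)$. Number the outcomes $1,\dots,M$ from the agent's least favorite to their favorite, using the tie-breaking rule. Let $X_i$ be the number of the realized outcome of action $i$. The $X_i$ are independent and have disjoint supports. Put
\[
p_i(t)=\Pr[X_i=t],\qquad F_i(t)=\Pr[X_i\le t],\qquad G_i^A(t)=\prod_{j\in A\setminus\{i\}}F_j(t).
\]
Let $w(t)\ge0$ be the principal's expected utility when the agent chooses between outcome $t$ and the outside option. If there is no outside option, $w(t)$ is the value of outcome $t$. The outside option is independent of the $X_i$, so every nonempty menu satisfies
\begin{equation}\label{eq:f}
f(A)=\mathbb E\Big[w\big(\max_{i\in A}X_i\big)\Big]=\sum_{i\in A}\sum_t w(t)\,p_i(t)\,G_i^A(t).
\end{equation}
In particular, $f(A)$ can be computed exactly in polynomial time. For the empty menu, the last sum is $0\le f(\emptyset)$. Nonnegativity is the only property of $w$ that we will use.

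\begin{lemma}\label{lem:half}
Every feasible menu $A$ satisfies $\sum_{i\in A}\sum_t w(t)\,p_i(t)\sqrt{G_i^A(t)}\le2\,\opt$.
\end{lemma}

\begin{proof}
Keep each action of $A$ independently with probability $1/2$. The resulting menu $R$ is feasible. By \eqref{eq:f} and the inequality $(1+F)/2\ge\sqrt F$,
\[
\opt\ge\mathbb E[f(R)]\ge\frac12\sum_{i\in A}\sum_t w(t)p_i(t)\prod_{j\in A\setminus\{i\}}\frac{1+F_j(t)}2\ge\frac12\sum_{i\in A}\sum_t w(t)p_i(t)\sqrt{G_i^A(t)}.\qedhere
\]
\end{proof}

\subsection{Lower Bounds via Binning}\label{sec:bins}

A \emph{binning} is a partition of $\{1,\dots,M\}$ into intervals. Each action has its own function $G_i^A$, and one small binning must serve them all. This is possible because an action's best competitor is always one of the top two actions.

\begin{lemma}\label{lem:bins}
For every nonempty menu $A$ and integer $B\ge1$, there is a binning with at most $2B+1$ bins such that, for all $i\in A$, the function $\sqrt{G_i^A}$ varies by at most $1/B$ on each bin.
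\end{lemma}

\begin{proof}
Let $(Y_j)_{j\in A}$ be independent, with distribution functions $\sqrt{F_j}$. Let $Y^{(1)}\ge Y^{(2)}$ be the two largest. If $|A|=1$, set $Y^{(2)}=0$, and interpret an empty maximum as $0$. Define
\[
\Psi(t)=\Pr[Y^{(1)}\le t]+\Pr[Y^{(2)}\le t].
\]
This function is nondecreasing and takes values in $[0,2]$. The variable $\max_{j\ne i}Y_j$ has distribution function $\sqrt{G_i^A}$, and it always equals $Y^{(1)}$ or $Y^{(2)}$. For $s\le t$, a union bound therefore gives
\[
0\le\sqrt{G_i^A(t)}-\sqrt{G_i^A(s)}=\Pr\Big[s<\max_{j\ne i}Y_j\le t\Big]\le\Psi(t)-\Psi(s).
\]
Take the bins to be the nonempty level sets of $\lfloor B\Psi\rfloor$.
\end{proof}

For a bin $I$, let $t_I=\min I$ and $W_{iI}=\sum_{t\in I}w(t)p_i(t)$. Given a binning, define
\[
L_I(A)=\sum_{i\in A}W_{iI}\,G_i^A(t_I),\qquad L(A)=\sum_I L_I(A).
\]

\begin{lemma}\label{lem:L}
For every binning and every menu, $L(A)\le f(A)$. If $A^*$ is a nonempty optimal menu, then some binning with at most $2B+1$ bins has $L(A^*)\ge(1-4/B)\opt$.
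\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:f}, since $G_i^A$ is nondecreasing. For the second, apply Lemma~\ref{lem:bins} to $A^*$ and write $G_i=G_i^{A^*}$. For $t\in I$,
\[
G_i(t)-G_i(t_I)\le2\sqrt{G_i(t)}\Big(\sqrt{G_i(t)}-\sqrt{G_i(t_I)}\Big)\le\frac2B\sqrt{G_i(t)}.
\]
Multiply by $w(t)p_i(t)$ and sum over $i$ and $t$. Lemma~\ref{lem:half} gives $f(A^*)-L(A^*)\le4\,\opt/B$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg}}\label{sec:dp}

If $\eps<1/N$, we can afford to try all $2^n$ menus. Assume then that $\eps\ge1/N$, and let $B=\lceil8/\eps\rceil$. There are at most $M^{2B}$ binnings with at most $2B+1$ bins. For each of them, we approximately maximize $L$ by the standard method of trimming a dynamic program \cite{IK,Woe}.

The \emph{state} of a menu $A$ lists, for every bin $I$, the numbers $L_I(A)$ and $P_I(A)=\prod_{j\in A}F_j(t_I)$. Adding an action $i\notin A$ changes the state by
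\begin{equation}\label{eq:update}
P_I(A\cup\{i\})=F_i(t_I)P_I(A),\qquad L_I(A\cup\{i\})=F_i(t_I)L_I(A)+W_{iI}P_I(A).
\end{equation}
This map is linear with nonnegative coefficients.

Let $\xi=\eps/(2n)$. Call two states \emph{similar} if, in each coordinate, they are both zero or both lie in the same interval $[(1+\xi)^z,(1+\xi)^{z+1})$ with $z\in\mathbb Z$. Every coordinate is a rational of bit length $\poly(N)$, so the nonzero coordinates lie between $2^{-\poly(N)}$ and $2^{\poly(N)}$. Hence there are at most $(\poly(N)/\eps)^{4B+2}=N^{O(1/\eps)}$ pairwise dissimilar states.

Start with a list containing only the empty menu, and process the classes of actions one at a time. Extend each listed menu in every way by at most one action of the current class, and discard the extensions that exceed the budget. Among menus with similar states, keep only one of least total size.

We claim that after $\ell$ classes, for every feasible menu $A$ drawn from those classes, some listed menu has size at most that of $A$ and has state at least $(1+\xi)^{-\ell}$ times that of $A$ in every coordinate. This follows by induction on $\ell$. Adding the same action to two menus preserves both comparisons, by \eqref{eq:update}. Passing to the retained similar menu does not increase the size, and loses at most a factor $1+\xi$ in each coordinate.

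Finally, we evaluate $f$ on the empty menu and on every menu in every final list, and return the best. If the empty menu is optimal, we are done. Otherwise, for the binning of Lemma~\ref{lem:L}, some listed menu $A$ satisfies
\[
f(A)\ge L(A)\ge(1+\xi)^{-n}L(A^*)\ge(1-\eps/2)(1-4/B)\opt\ge(1-\eps)\opt.
\]
The total running time is $N^{O(1/\eps)}$.\qed

\section{Computational Hardness}\label{sec:hard}

We now show that the dependence on $\eps$ in Theorem~\ref{thm:alg} is nearly unavoidable, already in the basic model.

\begin{theorem}\label{thm:hard}
Consider the basic model with three distinct biases and values in $[0,16]$.
\begin{enumerate}
\item[(a)] The problem is strongly NP-hard, and has no FPTAS unless $\mathrm P=\mathrm{NP}$.
\item[(b)] No approximation scheme runs in time $g(\eps)N^{O(1)}$ for a computable $g$, unless $\mathrm{FPT}=\mathrm{W[1]}$.
\item[(c)] For any constants $p\ge1$ and $0\le\beta<1$, no approximation scheme runs in time $2^{O(\eps^{-p})}N^{O(\eps^{-\beta})}$, unless Almost-ETH fails.
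\end{enumerate}
The same statements hold for unconstrained assortment optimization with independent utilities and three distinct prices.
\end{theorem}

We reduce from constraint satisfaction. A \emph{CSP} has $k$ variables over the alphabet $\{1,\dots,Q\}$, and $m\ge1$ constraints. Each constraint $C$ involves $|C|\in\{1,2,3\}$ distinct variables and is given by its list of satisfying assignments. Several constraints may involve the same variables. The CSP is \emph{$\delta$-unsatisfiable} if every assignment violates at least $\delta m$ constraints.

\begin{theorem}\label{thm:red}
There is an absolute constant $c\in(0,1)$ with the following property. Given a CSP and $\delta\in(0,1]$, one can construct in time $\poly(k,m,Q,1/\delta)$ an instance of either problem in Theorem~\ref{thm:hard}, and a number $\theta>0$, such that:
\begin{itemize}
\item if the CSP is satisfiable, then $\opt\ge\theta$;
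\item if the CSP is $\delta$-unsatisfiable, then $\opt<(1-c\delta^6/k)\,\theta$.
\end{itemize}
All numerators and denominators in the output have magnitude $\poly(k,m,Q,1/\delta)$.
\end{theorem}

For fixed $\delta$, the gap is of order $1/k$ however large $m$ and $Q$ are. We first deduce the lower bounds.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Run an approximation scheme with $\eps=c\delta^6/k$, evaluate its menu exactly, and compare the result with $(1-\eps)\theta$. This distinguishes the two cases of Theorem~\ref{thm:red}.

(a) A $3$-CNF formula with $m$ clauses is a CSP with $Q=2$ and $k\le3m$. It is either satisfiable or $(1/m)$-unsatisfiable. With $\delta=1/m$, both $1/\eps$ and all numbers in the instance are polynomially bounded in $m$.

(b) The W[1]-hard problem $k$-\textsc{Clique} \cite{DF} is a CSP with $k$ variables ranging over the vertices and $m=\binom k2$ adjacency constraints. With $\delta=1/m$, the accuracy $\eps$ depends only on $k$.

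(c) We use Dinur's nearly linear PCP theorem \cite{Dinur}. For an absolute constant $\delta>0$, it maps a $3$-CNF formula with $s$ clauses, in polynomial time, to one with $s'=s(\log s)^{O(1)}$ clauses. Satisfiable formulas remain satisfiable, and unsatisfiable formulas become $\delta$-unsatisfiable.

Split the variables of the new formula evenly into $k=\lceil s^{1/(2p)}\rceil$ blocks, and regard each block as one variable over an alphabet of size $Q=2^{\lceil3s'/k\rceil}$. Each clause becomes a constraint on at most three blocks. We have $1/\eps=O(k)$ and $\log N=O(s'/k)$. The assumed scheme would therefore decide the original formula in time $2^{O(k^p+s'k^{\beta-1})}$. This is $2^{O(s^{1-\gamma})}$ for $\gamma=(1-\beta)/(4p)$.
\end{proof}

Theorem~\ref{thm:hard} does not exclude a small saving such as an exponent of $\eps^{-1}/\log\eps^{-1}$. Theorem~\ref{thm:red} does show what any saving would entail. A scheme with running time $g(\eps)N^{o(1/\eps)}$ would distinguish satisfiable from $\delta$-unsatisfiable CSPs in time $g'(k)(mQ)^{o(k)}$, for every fixed $\delta$.

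The rest of the section proves Theorem~\ref{thm:red}. The intended menu contains one \emph{label} action per variable and one \emph{witness} action per constraint. The principal slightly prefers witnesses to labels. In each of $\Theta(k)$ narrow windows of agent utility, the two kinds compete with probability $\Theta(1/k^2)$, and the witness wins more often if it agrees with the label. This produces a gap of order $1/k$.

The difficulty is that nothing obliges the principal to offer a menu of the intended form, and other menus can change the utility by far more than $1/k$. We handle this by cancelling the first-order effect of such deviations and making the remainder unprofitable.

\subsection{The Construction}\label{sec:construction}

Choose $\eta\in[c_0\delta/2,c_0\delta]$ with $1/\eta$ an integer, where $c_0\le1/8$ is a sufficiently small absolute constant. Let $r=\eta^3$. The constants hidden by $O(\cdot)$, $\Omega(\cdot)$, and $\Theta(\cdot)$ below are absolute and do not depend on $c_0$.

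\paragraph{Cells and Actions.} Delete unused variables, so that $k\le3m$, and let $D=\lceil3m/k\rceil$. For each variable, add fewer than $D$ always-true unary constraints, so that its number of occurrences is a multiple of $D$. Divide the occurrences of each variable into \emph{cells} of exactly $D$ occurrences. Let $K$ be the number of cells and $m'$ the new number of constraints. Since $KD\le3m+k(D-1)$,
\begin{equation}\label{eq:count}
K\le2k,\qquad m'\le\sum_C|C|=KD\le6m.
\end{equation}

There is a label $(a,\sigma)$ for every variable $a$ and symbol $\sigma$. There is a witness $(C,\alpha)$ for every constraint $C$ and satisfying assignment $\alpha$ of $C$. There is one further action, $\star$.

Consider a cell of variable $a$. Every label $(a,\sigma)$ \emph{participates} in it, with symbol $\sigma$. A witness $(C,\alpha)$ participates in it, with symbol $\alpha(a)$, if the cell contains the occurrence of $a$ in $C$.

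\paragraph{Windows.} Define
\[
\rho(\tau)=\frac{\eta}{1-\eta\tau}\quad(0\le\tau\le2),\qquad\lambda=\frac{\eta}{3K}.
\]
Divide $[0,2]$ into $6K$ equal intervals, called \emph{windows}. A window belongs to cell $j$ if it, or its mirror image under $\tau\mapsto2-\tau$, lies in $[(j-1)/K,j/K]$. Each cell has six windows. For a window $J$, let $\lambda_J=\int_J\rho=(1+O(\eta))\lambda$.

\paragraph{Tickets.} We describe the distributions by a list of \emph{tickets}, written from the agent's favorite to their least favorite. A ticket has an owner, a payoff, and a rate. A ticket of rate $z$ is \emph{active} with probability $1-e^{-z}$, independently of all others. The value of an action is the payoff of its first active ticket. Thus the actions are independent, and the principal receives the payoff of the first active ticket whose owner is on the menu. Section~\ref{sec:finish} realizes this preference order with three biases. The list has six stages.
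\begin{enumerate}
\item \emph{Tolls.} Each label, and then each witness, has a ticket of payoff $7$. The rate $\kappa_i$ for action $i$ is fixed in Section~\ref{sec:finish}.
\item \emph{Prize.} Action $\star$ has a ticket of rate $\ln2$ and payoff $15$.
\item \emph{Witness sweep.} For $j=1,\dots,K$, each witness participating in cell $j$ has a ticket of rate $\eta/(KD)$ and payoff $5-(j-1)/K$.
\item \emph{Label sweep.} For $j=1,\dots,K$, each label participating in cell $j$ has a ticket of rate $\eta/K$ and payoff $3-(j-1)/K$.
\item \emph{Tests.} Go through the windows $J$ from left to right. Each witness participating in the cell of $J$ has a ticket of rate $\lambda_J/D$ and payoff $1$. Each participating label has a ticket of rate $\lambda_J$ and payoff $1-r$.

In two of a cell's six windows, the tickets are sorted by increasing symbol. In two others, they are sorted by decreasing symbol. In these four windows, witnesses precede labels of the same symbol. In the remaining two, all labels precede all witnesses.
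\item \emph{Defaults.} Every action has a ticket that is always active. Witnesses come first with payoff $1$, then labels with payoff $1-r$, then $\star$ with payoff $0$.
\end{enumerate}
Any order left unspecified is arbitrary.

\subsection{Utility Decomposition}\label{sec:harddecomp}

Let $S$ be a set of labels and witnesses, and let $\kappa(S)=\sum_{i\in S}\kappa_i$. Let $h(S)$ be the expected payoff of the first active ticket of $S$ in stages 3--6, with $h(\emptyset)=0$. Then
\begin{equation}\label{eq:star}
f(S)\le7,\qquad f(S\cup\{\star\})=7+\tfrac12e^{-\kappa(S)}\big(1+h(S)\big).
\end{equation}

\paragraph{Loads.} Let $Dx_j$ and $y_j$ be the numbers of witnesses and of labels in $S$ that participate in cell $j$. A set with one label per variable and one witness per constraint has $x=y=\mathbf1$. View $x$ and $y$ as step functions on $[0,1]$, equal to $x_j$ and $y_j$ on $((j-1)/K,j/K)$. Extend them to $[0,2]$ by $x(2-\tau)=x(\tau)$ and $y(2-\tau)=y(\tau)$. Define
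\[
U(\tau)=\int_0^\tau(x-1),\qquad V(\tau)=\int_0^\tau(y-1),
\]
and define the total load $\mu$ and the imbalance $P$ by
\[
\mu=\int_0^1(x+y),\qquad P=U(1)^2+V(1)^2+\int_0^1(U^2+V^2).
\]

\paragraph{The Sweeps.} Let $\Phi$ be the expected payoff from stage 3 onward if the principal received exactly $1$ whenever $S$ has no active sweep ticket. Subtracting the successive drops in payoff from $5$ gives
\begin{equation}\label{eq:Phi}
\Phi(x,y)=5-\frac1K\sum_{j=1}^Ke^{-\eta\int_0^{j/K}x}-e^{-\eta\int_0^1x}-\frac1K\sum_{j=1}^Ke^{-\eta\int_0^1x-\eta\int_0^{j/K}y}-e^{-\eta\mu}.
\end{equation}
Let $\Pi(S)$ be the probability that the first active ticket of $S$ in stages 3--6 is a label's test ticket. Then
\begin{equation}\label{eq:H}
h(S)\le H(S):=\Phi(x,y)-r\,\Pi(S),
\end{equation}
with equality if $S$ contains a witness.

Let $\Phl$ be the first-order Taylor expansion of $\Phi$, in the $2K$ variables $x_j,y_j$, at $x=y=\mathbf1$. The concavity of $\Phi$ penalizes imbalance.

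\begin{lemma}\label{lem:sweep}
The coefficient of each $x_j$ and $y_j$ in $\Phl$ is positive and is $\Theta(\eta/K)$. If $\mu\le4$, then $\Phl-\Phi\ge\Omega(\eta^2P)$. If $\mu>4$, then $\Phl-\Phi\ge\Omega(\eta^2\mu)$.
\end{lemma}

\paragraph{The Tests.} We compare $\Pi(S)$ with the value it would take if witnesses and labels were perfectly interleaved in each window. That value is
\[
\Pib(x,y)=\int_0^2e^{-Z}\rho\,y,\qquad\text{where}\quad Z(\tau)=\eta\mu+\int_0^\tau\rho\,(x+y).
\]
Let $\Pil$ be the first-order Taylor expansion of $\Pib$ at $x=y=\mathbf1$. The mirror symmetry of the windows and the formula for $\rho$ are chosen to make the next estimate hold.

\begin{lemma}\label{lem:cancel}
The coefficient of each $x_j$ and $y_j$ in $\Pil$ is $O(\eta/K)$ in absolute value, and $\Pil\le O(\eta(\mu+1))$. If $\mu\le4$, then $|\Pib-\Pil|=O(P)$.
\end{lemma}

The difference between $\Pib$ and $\Pi$ encodes the CSP. Consider the pairs consisting of a witness $(C,\alpha)\in S$ and a label $(a,\sigma)\in S$, where $a$ is a variable of $C$. Let $\ag(S)$ count those with $\alpha(a)=\sigma$, and let $\dis(S)$ count the rest. Put $\zeta=\delta/200$.

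\begin{lemma}\label{lem:test}
If $\mu\le4$, then
\[
\Big|\Pib-\Pi(S)-\frac{\lambda^2}D\big(\ag(S)-\dis(S)\big)\Big|\le\zeta\,\frac{\lambda^2}D\big(\ag(S)+\dis(S)\big).
\]
\end{lemma}

Appendix~\ref{app} proves these three lemmas. We now combine them, supposing for the moment that the principal must pay for each action offered. Let $\Lambda=\Phl-r\Pil$ and $\omega=r\lambda^2/D$, and define
\[
\cost(S)=\Lambda(x,y)-\Lambda(0,0)+\omega\sum_{(C,\alpha)\in S}\big(|C|-\tfrac12\big).
\]
By Lemmas~\ref{lem:sweep} and~\ref{lem:cancel}, every $x_j$ and $y_j$ has a positive coefficient of size $\Theta(\eta/K)$ in $\Lambda$. The loads are additive over $S$, so $\cost(S)=\sum_{i\in S}\cost(\{i\})$, and every term is positive. Set $\net(S)=H(S)-\Lambda(0,0)-\cost(S)$, so that
\begin{equation}\label{eq:net}
\net(S)=-(\Phl-\Phi)+r\big(\Pil-\Pi(S)\big)-\omega\sum_{(C,\alpha)\in S}\big(|C|-\tfrac12\big).
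\end{equation}

\begin{lemma}\label{lem:net}
Let $\nu=\omega(m'/2-\delta m/8)$ and $\Delta=\omega\delta m/4$. If the CSP is satisfiable, then some $S$ with one label per variable and one witness per constraint has $\net(S)\ge\nu$. If it is $\delta$-unsatisfiable, then every $S$ has $\net(S)\le\nu-\Delta$.
\end{lemma}

\begin{proof}
By \eqref{eq:count}, $3\zeta m'\le\delta m/8$.

Given a satisfying assignment, let $S$ consist of its labels and witnesses. Then $x=y=\mathbf1$, so $\Phl=\Phi$ and $\Pil=\Pib$. Also $\ag(S)=\sum_C|C|$ and $\dis(S)=0$. Lemma~\ref{lem:test} and \eqref{eq:net} give $\net(S)\ge\omega m'(\frac12-3\zeta)\ge\nu$.

Now let the CSP be $\delta$-unsatisfiable, and let $S$ be arbitrary.
\begin{itemize}
\item \emph{Case 1: $\mu>4$.} Since $\Pi(S)\ge0$, Lemmas~\ref{lem:sweep} and~\ref{lem:cancel} give
\[
\net(S)\le-\Omega(\eta^2\mu)+O(\eta^4\mu)\le0\le\nu-\Delta.
\]
\item \emph{Case 2: $\mu\le4$.} The same lemmas give
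\[
-(\Phl-\Phi)+r(\Pil-\Pib)\le-\Omega(\eta^2P)+O(\eta^3P)\le0.
\]
By Lemma~\ref{lem:test}, $\net(S)/\omega$ is therefore at most the total score of the witnesses in $S$, defined as follows. A witness $(C,\alpha)$ starts at $\frac12-|C|$. It gains $1+\zeta$ for each agreeing label in $S$, and loses $1-\zeta$ for each disagreeing one.

Each variable of $C$ has only one agreeing label. The variable contributes $1+\zeta$ if its labels in $S$ consist of exactly that one, and at most $2\zeta$ otherwise. Call the witness \emph{supported} if the first alternative holds for all of its variables. A supported witness scores at most $\frac12+3\zeta$. Any other witness scores at most $-\frac12+4\zeta<0$.

Give each variable that has a unique label in $S$ the symbol of that label, and assign the other variables arbitrarily. Every supported witness is a restriction of this assignment. Distinct supported witnesses therefore belong to distinct satisfied constraints, and there are at most $m'-\delta m$ of them. Hence
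\[
\net(S)\le\omega\Big(\frac{m'-\delta m}2+3\zeta m'\Big)\le\omega\Big(\frac{m'}2-\frac{3\delta m}8\Big)=\nu-\Delta.\qedhere
\]
\end{itemize}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:red}}\label{sec:finish}

It remains to charge the costs through the tolls, and to turn the ticket list into an instance of each problem.

\paragraph{Setting the Tolls.} By \eqref{eq:count},
\begin{equation}\label{eq:Delta}
\Delta=\frac{\delta\eta^5m}{36K^2D}\ge\frac{\delta\eta^5}{216K}\ge\frac{\delta\eta^5}{432k},\qquad\text{and}\qquad0<\Delta\le\nu\le\omega KD\le\eta^5.
\end{equation}
All sets with one label per variable and one witness per constraint have the same cost,
\[
\cost_0=\Lambda(\mathbf1,\mathbf1)-\Lambda(0,0)+\omega(KD-m'/2)=O(\eta).
\]
Let $H_0=\Lambda(0,0)+\cost_0+\nu$. Since $\Phi(\mathbf1,\mathbf1)=1+O(\eta)$, we have $H_0=1+O(\eta)$. Neither $\cost_0$ nor $H_0$ depends on knowing a solution of the CSP. For every $S$,
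\begin{equation}\label{eq:HH}
H(S)-H_0=\big(\cost(S)-\cost_0\big)+\big(\net(S)-\nu\big).
\end{equation}
Define
\[
\kappa_i=\frac{\cost(\{i\})}{1+H_0},\qquad\theta_0=7+\frac{1+H_0}2\exp\Big(-\frac{\cost_0}{1+H_0}\Big)=8+O(\eta).
\]

Suppose the CSP is satisfiable. The set $S$ from Lemma~\ref{lem:net} has cost $\cost_0$, and $h(S)=H(S)\ge H_0$. By \eqref{eq:star}, $f(S\cup\{\star\})\ge\theta_0$.

Suppose instead that it is $\delta$-unsatisfiable. For every $S$, the inequality $1+z\le e^z$, together with \eqref{eq:H}, \eqref{eq:HH}, and Lemma~\ref{lem:net}, gives
\[
1+h(S)\le(1+H_0)\exp\Big(\frac{H(S)-H_0}{1+H_0}\Big)\le(1+H_0)\exp\Big(\kappa(S)-\frac{\cost_0+\Delta}{1+H_0}\Big).
\]
Substituting in \eqref{eq:star},
\[
f(S\cup\{\star\})\le7+(\theta_0-7)e^{-\Delta/(1+H_0)}\le\theta_0-\Delta/4.
\]
Menus without $\star$ earn at most $7\le\theta_0-\Delta/4$.

\paragraph{Realization in the Basic Model.} Give witnesses bias $0$, labels bias $r$, and $\star$ bias $-9$. Along the ticket list, payoff plus bias is nonincreasing. It equals $7+r$ and then $7$ on the tolls, and $6$ on the prize. It descends through $(4,5]$ and then $(2+r,3+r]$ on the sweeps. It equals $1$ on all later tickets except the last, where it equals $-9$.

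If there are $T$ tickets, add $(T-t)\xi$ to the payoff of the $t$-th, for a small $\xi>0$. The agent's utility is now strictly decreasing along the list, so the agent chooses as we assumed. Each $f(A)$ changes by at most $T\xi$, and all values lie in $[0,16]$.

\paragraph{Realization as Assortment Optimization.} Return to the unperturbed payoffs. Give witnesses price $8$, labels price $8(1-r)$, and $\star$ price $20$. Let $\pi_t$ be the payoff of the $t$-th ticket divided by its owner's price. These ratios lie in $[0,1]$ and are nonincreasing. They equal $7/(8(1-r))$ and then $7/8$ on the tolls, and $3/4$ on the prize. They descend within $(1/2,5/8]$ and then $(1/4,1/2)$ on the sweeps. They equal $1/8$ on all later tickets except the last, where the ratio is $0$.

Let a product's utility to the buyer be $-t$ when its first active ticket is the $t$-th. Choose an independent no-purchase utility $u_0$, supported on $\{-\frac12,-\frac32,\dots,-T-\frac12\}$, with $\Pr[u_0<-t]=\pi_t$. When the first active ticket on the menu is the $t$-th, the expected revenue is exactly its payoff. So every menu earns the same as in the ticket description.

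\paragraph{Rounding.} All real numbers above are given by explicit elementary formulas and integrals, and can be computed to any inverse-polynomial accuracy in polynomial time. Replace each distribution by one within total variation distance $\xi$ whose probabilities have a common denominator of size $\poly(T/\xi)$. This changes each $f(A)$ by $O(n\xi)$.

By \eqref{eq:Delta}, we can take $1/\xi$ to be a polynomially bounded integer such that the perturbation and the rounding together change each $f(A)$ by at most $\Delta/20$. Choose a rational $\theta\in[\theta_0-\Delta/10,\theta_0-\Delta/20]$ with polynomially bounded denominator. In the satisfiable case, $\opt\ge\theta$. In the $\delta$-unsatisfiable case,
\[
\opt\le\theta_0-\Delta/5\le\theta-\Delta/10<(1-\Delta/100)\,\theta.
\]
Since $\eta\ge c_0\delta/2$, \eqref{eq:Delta} gives $\Delta/100\ge c\delta^6/k$ for an absolute constant $c>0$.\qed

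\appendix

\section{Supplementary Proofs}\label{app}

Throughout, let $\varphi(z)=e^{-z}-1+z$. This function is convex and nonnegative, with $\varphi(0)=0$. It satisfies $z^2/3\le\varphi(z)\le z^2$ for $|z|\le1$.

\subsection{Proof of Lemma~\ref{lem:sweep}}

Equation \eqref{eq:Phi} has the form $\Phi=5-\sum_\ell d_\ell\,e^{-\eta\ell(x,y)}$. The weights $d_\ell$ are positive and sum to $4$. Each $\ell$ is a linear form with coefficients in $\{0,1/K\}$, so $0\le\ell(x,y)\le\mu$. The last term has weight $1$ and $\ell=\mu$. It follows that every partial derivative of $\Phi$ at $(\mathbf1,\mathbf1)$ lies between $\eta e^{-2\eta}/K$ and $4\eta/K$. Moreover,
\[
\Phl-\Phi=\sum_\ell d_\ell\,e^{-\eta\ell(\mathbf1,\mathbf1)}\,\varphi\big(\eta\,\ell(x-\mathbf1,y-\mathbf1)\big).
\]

If $\mu\le4$, each argument of $\varphi$ has absolute value at most $4\eta\le1$. Hence
\[
\Phl-\Phi\ge\frac{\eta^2e^{-2\eta}}3\Big[\frac1K\sum_{j=1}^KU(\tfrac jK)^2+U(1)^2+\frac1K\sum_{j=1}^K\big(U(1)+V(\tfrac jK)\big)^2+\big(U(1)+V(1)\big)^2\Big].
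\]
The function $U$ is linear between consecutive multiples of $1/K$, and $U(0)=0$. By convexity, $\int_0^1U^2\le\frac1K\sum_jU(j/K)^2$, and the same holds for $V$. Also, $V(\tau)^2\le2(U(1)+V(\tau))^2+2U(1)^2$. So the bracket is $\Omega(P)$.

If $\mu>4$, keep only the last term. Since $(\mu-2)/2\ge1$, convexity gives
\[
\Phl-\Phi\ge e^{-2\eta}\varphi\big(\eta(\mu-2)\big)\ge e^{-2\eta}\,\frac{\mu-2}2\,\varphi(2\eta)=\Omega(\eta^2\mu).
\]
This proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:cancel}}

At $x=y=\mathbf1$, the function $Z$ equals $Z^0(\tau)=2\eta-2\ln(1-\eta\tau)$. Let $E=e^{-Z^0}=e^{-2\eta}(1-\eta\tau)^2$. The formula for $\rho$ makes the following product constant in $\tau$:
\begin{equation}\label{eq:const}
E\rho^2=\eta^2e^{-2\eta}.
\end{equation}
The functions $E$ and $\rho$ and their derivatives are bounded by absolute constants. Let $W=U+V$, and write
\[
z(\tau)=Z(\tau)-Z^0(\tau)=\eta W(1)+\int_0^\tau\rho\,W'.
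\]
Using $e^{-z}=1-z+\varphi(z)$ and $y=1+V'$, we obtain
\begin{equation}\label{eq:expand}
\Pib=\int_0^2E\rho\,(y-z)\;-\;\int_0^2E\rho\,z\,V'\;+\;\int_0^2E\rho\,y\,\varphi(z).
\end{equation}

\paragraph{The Linear Term.} The first integral in \eqref{eq:expand} is affine in the loads, and the other two vanish to second order at $(\mathbf1,\mathbf1)$. So the first integral is $\Pil$. Each load $x_j$ or $y_j$ occupies two intervals of length $1/K$, and has coefficient $O(\eta/K)$ in $z(\tau)$. Since $E\rho=O(\eta)$, its coefficient in $\Pil$ is $O(\eta/K)$. Since $-z\le Z^0=O(\eta)$, we also have $\Pil\le O(\eta(\mu+1))$.

\paragraph{Bounds on $z$.} Assume from now on that $\mu\le4$. Then $|z|=O(\eta)$, so $|z|\le1$. The mirror symmetry of the loads gives
\begin{equation}\label{eq:mirror}
V'(2-\tau)=V'(\tau),\qquad V(\tau)+V(2-\tau)=2V(1),\qquad W(\tau)+W(2-\tau)=2W(1).
\end{equation}
Thus the $L^2[0,2]$ norms of $V$ and $W$, and their values at $1$ and $2$, are all $O(\sqrt P)$. Integrating by parts,
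\[
z=\rho W+R,\qquad\text{where}\quad R(\tau)=\eta W(1)-\int_0^\tau\rho'W.
\]
It follows that $\|R\|_\infty$, $\|R'\|_2$, $\|z\|_2$, $|z(0)|$, and $|z(2)|$ are all $O(\sqrt P)$.

\paragraph{The Second Integral.} By \eqref{eq:const},
\[
\int_0^2E\rho\,z\,V'=\eta^2e^{-2\eta}\int_0^2WV'+\int_0^2E\rho R\,V'.
\]
In the first term, the two passes through the cells cancel. Indeed, \eqref{eq:mirror} gives
\[
\int_0^2WV'=\int_0^1\big(W(\tau)+W(2-\tau)\big)V'(\tau)\,d\tau=2W(1)V(1)=O(P).
\]
In the second term, integration by parts and the Cauchy--Schwarz inequality give
\[
\int_0^2E\rho R\,V'=(E\rho R)(2)\,V(2)-\int_0^2(E\rho R)'\,V=O(P).
\]

\paragraph{The Third Integral.} The loads are nonnegative, so $0\le\rho y\le Z'=2\rho+z'$. Hence
\[
0\le\int_0^2E\rho\,y\,\varphi(z)\le\int_0^2z^2(2\rho+z')=2\int_0^2\rho z^2+\frac{z(2)^3-z(0)^3}3=O(P),
\]
where the last step uses $|z|\le1$. Together with \eqref{eq:expand}, these bounds give $|\Pib-\Pil|=O(P)$.\qed

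\subsection{Proof of Lemma~\ref{lem:test}}

Fix a window $J$ of cell $j$. Let $\Pi_J$ and $\Pib_J$ be its contributions to $\Pi(S)$ and $\Pib$. Let $Z_J$ be the value of $Z$ at its left endpoint. This is the total rate of the tickets of $S$ from the start of stage 3 up to the window. Inside the window, the witnesses of $S$ have total rate $X=\lambda_Jx_j$, and the labels of $S$ have total rate $Y=\lambda_Jy_j$. If $Y=0$, both contributions vanish and the window contains no witness--label pair. So assume $Y>0$.

Lay the label tickets end to end along $[0,Y]$ in list order, each occupying length $\lambda_J$. For $t\in[0,Y]$, let $\psi(t)$ be the total rate of the window's witness tickets that precede the label ticket at position $t$. A label ticket occupying $[t_0,t_0+\lambda_J)$ is the first active one with probability
\[
e^{-Z_J-\psi(t_0)-t_0}\big(1-e^{-\lambda_J}\big)=\int_{t_0}^{t_0+\lambda_J}e^{-Z_J-\psi(t)-t}\,dt.
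\]
Summing over the labels, and changing variables in the definition of $\Pib$, we get
\[
\Pi_J=\int_0^Ye^{-Z_J-\psi(t)-t}\,dt,\qquad\Pib_J=\int_0^Ye^{-Z_J-Xt/Y-t}\,dt.
\]
Since $\mu\le4$, we have $Z_J+X+Y=O(\eta)$. Both $\psi(t)$ and $Xt/Y$ lie in $[0,X]$, so
\[
\Pib_J-\Pi_J=\int_0^Y\!\!\int_{Xt/Y}^{\psi(t)}e^{-Z_J-s-t}\,ds\,dt=\int_0^Y\psi(t)\,dt-\frac{XY}2+O(\eta XY).
\]
Here $XY$ is $\lambda_J^2/D$ times the number of witness--label pairs of $S$ in the window. Likewise, $\int_0^Y\psi$ is $\lambda_J^2/D$ times the number of such pairs in which the witness comes first.

Every pair counted by $\ag(S)$ or $\dis(S)$ participates jointly in exactly one cell, and no other witness--label pair of $S$ shares a cell. If the pair agrees, the witness comes first in four of that cell's six windows. If it disagrees, the witness comes first in two. Summing over all windows and using $\lambda_J=(1+O(\eta))\lambda$,
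\[
\Pib-\Pi(S)=\frac{\lambda^2}D\Big(\ag(S)-\dis(S)+O\big(\eta\,(\ag(S)+\dis(S))\big)\Big).
\]
Since $\eta\le c_0\delta$, the error per pair is at most $\zeta=\delta/200$ when $c_0$ is small enough.\qed

\end{document}
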